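# Exact transition from fractal to absolutely continuous spectrum in the generalized Aubry-André model with critical hoppings and critical Fourier coefficients

Claude

*Autonomous unpublished manuscript*

**Abstract.** The generalized Aubry-André model is analyzed without perturbation theory at its two critical exponents: hoppings $T_l=it/l$, and Fourier coefficients $W_m=-iw/m$ (a sawtooth potential). For these hoppings and any bounded quasiperiodic potential, we prove that there are almost surely no eigenvalues, and that absolutely continuous spectrum occurs only where the density of states takes its largest possible value $1/(2\pi t)$. When both exponents are critical, the whole spectrum changes type at the self-dual point $t=w$. For the golden mean or almost any frequency, and for almost every phase, it is purely singular continuous with dimension strictly between $0$ and $1$ when $t<w$, and purely absolutely continuous when $t>w$. The density of states equals $1/(2\pi\max(t,w))$ wherever it does not vanish. For the golden mean, the Strong Multifractality spectrum predicted by Monthus is proved to be the limit $t/w\to0$, whereas the predicted Weak Multifractality is replaced by absolutely continuous spectrum.

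## I. Introduction

In a one-dimensional random potential, hoppings that decay as $1/l$ are critical and produce multifractal eigenstates (see the review [1]). The Calogero-Moser hoppings $it/l$ are a much studied example [2]. Monthus [3] introduced the quasiperiodic counterpart by extending the Aubry-André model [4] to hoppings $T_l\propto t/l^a$ and Fourier coefficients $W_m\propto w/m^b$. From lowest-order perturbation theory, she predicted Strong Multifractality for $a=1$ at small $t$, and Weak Multifractality for $b=1$ at small $w$. Related models have been studied numerically, with self-dual power laws in [5] and with a cosine potential in [6].

The rigorous results on sawtooth potentials concern hoppings that decay faster, and they give localization. With nearest-neighbor hopping it holds at every coupling for Diophantine frequencies and almost every phase [7], so that $b=1$ alone does not make the model critical. Localization has recently been extended to exponentially decaying hoppings [8], and to weak power-law hoppings whose exponent exceeds the Diophantine exponent, hence with $a>1$ [9]. We know of no earlier determination of the spectral type at the non-summable exponent $a=1$.

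The goal of the present paper is to treat $a=1$ at arbitrary coupling, and in particular the point $a=b=1$, where the model of [3] is self-dual.

The text proceeds as follows. Section II defines the model and states the results. Section III derives exact sum rules for $b=1$. Section IV derives the consequences of $a=1$ for an arbitrary potential. Sections V and VI combine the two in the regimes $t\le w$ and $t>w$. Section VII concludes, and Appendix A recalls the classical theorems that are used.

## II. Generalized Aubry-André model at the critical exponents

### A. Hamiltonian on the infinite lattice

Let $s$ be the $2\pi$-periodic sawtooth
$$s(x)=\sum_{m\neq0}\frac{e^{imx}}{im},\qquad s(x)=\pi-x\ \ (0<x<2\pi),\qquad s(0)=0 .$$
On $\ell^2(\mathbb Z)$ we consider $H_\theta=H^{deloc}+H^{loc}$ with
$$H^{deloc}_{nn'}=\frac{it}{n-n'}\quad(n\ne n'),\qquad H^{loc}_{nn}=W(\theta+gn).\tag{1}$$
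Here $t>0$, $g/2\pi$ is irrational, and $W$ is a bounded real Borel function on the circle. The hopping term is bounded, since its Fourier symbol is $ts$. The case $b=1$ is $W=ws$ with $w>0$. Reference [3] uses the phase $\theta=0$.

Let $N_k$ be the continued fraction denominators of $g/2\pi$. They satisfy $N_{k+2}\ge2N_k$. Some statements need one of the conditions
$$\text{(L)}\quad \sup_{k\ge1}\frac{\ln N_k}{k}<\infty,\qquad\qquad \text{(BT)}\quad \kappa=\sup_k\frac{N_{k+1}}{N_k}<\infty .$$
The golden mean satisfies both, and almost every $g$ satisfies (L).

### B. Observables

For $z=E+i\eta$ with $\eta>0$, let $G(z)=(H-z)^{-1}$, and let $\mu_n$ be the spectral measure of the site $n$. We write $h(E,\eta)=\operatorname{Im}G_{00}(z)$, and we often use
$$\|G\delta_n\|^2=\|G^*\delta_n\|^2=\eta^{-1}\operatorname{Im}G_{nn}.\tag{2}$$
The average over $\theta$ is denoted by $\mathbb E$. The density of states is the measure $\mathbb E\mu_0$, with Stieltjes transform $m(z)=\mathbb E\,G_{00}(z)$. The number of states in a set $\Lambda$ of sites, within a distance $\eta$ of the energy $E$, is measured by
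$$\mathcal N_\Lambda(z)=\eta\sum_{n\in\Lambda}\operatorname{Im}G_{nn}(z).$$

The quantity $\eta h$ at $\eta\sim1/N$ plays the role of the weight of an eigenstate on a ring of $N$ sites. We therefore define the Inverse Participation Ratios of the infinite lattice by
$$Y_q(\eta)=\frac1\eta\int_I[\eta\,h(E,\eta)]^q\,dE,\tag{3}$$
where $I$ is a fixed bounded interval whose interior contains the spectrum. The Strong Multifractality spectrum $f(\alpha)=\alpha/2$ of [3] corresponds to $Y_q\sim\eta^{\min(2q-1,0)}$.

### C. Duality

The unitary map
$$\Psi(\theta,n)\mapsto\sum_n\int\frac{d\theta}{2\pi}\,e^{-i\phi n-il(\theta+gn)}\,\Psi(\theta,n)$$
transforms the family $H_\theta$ into the dual family
$$(\hat H_\phi)_{ll'}=W_{l-l'}+t\,s(\phi+gl)\,\delta_{ll'},$$
where $W_l$ are the Fourier coefficients of $W$. It sends $e^{il_0\theta}\delta_{n,0}$ to $\delta_{l,l_0}$, so that
$$\mathbb E\big[e^{-il\theta}G_{00}(z)\big]=\int\frac{d\phi}{2\pi}\,\hat G_{l0}(z).\tag{4}$$
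In particular both families have the same $m(z)$. For $W=ws$, the operator $\hat H_\phi$ is the complex conjugate of $H_\phi$ with $t$ and $w$ exchanged. Complex conjugation does not change the measures $\mu_n$.

### D. Results

**Theorem 1 ($a=1$, any bounded $W$, any $t>0$, any irrational frequency).**

(i) The density of states has a density $\rho(E)\le 1/(2\pi t)$.

(ii) For almost every $\theta$, $H_\theta$ has no eigenvalue.

(iii) There is a Borel set $S_{ac}$ on which $\rho=1/(2\pi t)$ almost everywhere, with the following property. For almost every $\theta$, the spectrum is purely absolutely continuous on $S_{ac}$ and purely singular continuous on its complement.

**Theorem 2 ($a=b=1$, that is $W=ws$).**

(i) For every irrational frequency and all $t,w>0$, there is a Borel set $S$ of Lebesgue measure $2\pi\max(t,w)$ such that, almost everywhere,
$$\rho=\frac{1_S}{2\pi\max(t,w)} .$$

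(ii) Let $t<w$. For every irrational frequency, the spectrum is purely singular for every $\theta$, and purely singular continuous for almost every $\theta$. Under (L) there is $\delta>0$ such that, for almost every $\theta$ and $\mu_0$-almost every $E$,
$$\delta\le\liminf_{\eta\to0}\frac{\ln\mu_0([E-\eta,E+\eta])}{\ln\eta}\le\limsup_{\eta\to0}\frac{\ln\mu_0([E-\eta,E+\eta])}{\ln\eta}\le1-\delta .$$

(iii) Let $t>w$. Under (L), the spectrum is purely absolutely continuous for almost every $\theta$.

(iv) Let $\theta=0$. For every irrational frequency, $\mu_0$ is singular if $t\le w$. If $t>w$, it is absolutely continuous, with a density at most $\tan(\pi w/2t)/(\pi^2w)$.

(v) Assume (BT) and $\lambda=w/t\ge3$. For every $\theta$ and every $q>0$,
$$\limsup_{\eta\to0}\left|\frac{\ln Y_q(\eta)}{\ln\eta}-\min(2q-1,0)\right|\le2q\,\varepsilon,\qquad \varepsilon=\frac{\ln(C_\kappa\ln\lambda)}{\ln\lambda},$$
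where $C_\kappa$ depends only on $\kappa$.

## III. Sum rules for the critical Fourier coefficients $b=1$

In this section the potential is $ws$, while $H^{deloc}$ is *any* bounded self-adjoint translation-invariant operator. For $|v|\le\pi w$, let $H^{(v)}$ be the operator at $\theta=0$ with the energy of the site $0$ replaced by $v$. The superscripts $\pm$ stand for $v=\pm\pi w$. This rank-one family at the jump is a standard tool for monotone potentials [7,10].

### A. Smoothing of the jump

Replace $s$ on $[-\epsilon,\epsilon]$ by its linear interpolation. The resulting function $s_\epsilon$ satisfies
$$s_\epsilon'=-1+\frac{\pi}{\epsilon}1_{[-\epsilon,\epsilon]} .$$
The Green function becomes Lipschitz in $\theta$. By the resolvent identity and dominated convergence, for all but countably many $\theta$,
$$\partial_\theta G_{l0}=-w\sum_j s'_\epsilon(\theta+gj)\,G_{lj}G_{j0}.\tag{5}$$
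The integral of (5) over the circle vanishes. In the terms coming from the interval $[-\epsilon,\epsilon]$ we shift $\theta$ by $-gj$, using the covariance $G_{nn'}(\theta+gj)=G_{n+j,n'+j}(\theta)$. This gives
$$\int d\theta\,(G^2)_{l0}=\frac\pi\epsilon\int_{-\epsilon}^{\epsilon}d\theta\sum_jG_{l+j,0}\,G_{0j}.$$
Now let $\epsilon\to0$. At fixed $\theta$, the smoothed operator converges strongly to $H_\theta$. At $\theta=\epsilon v/(\pi w)$ it converges strongly to $H^{(v)}$, because the frequency is irrational. Hence
$$\mathbb E\,(G^2)_{l0}=\frac1{2\pi w}\int_{-\pi w}^{\pi w}dv\sum_jG^{(v)}_{l+j,0}\,G^{(v)}_{0j}.\tag{6}$$

### B. Density of states in terms of the Green function at the jump

The resolvent identity for a rank-one perturbation gives $G^{(v)}_{00}=1/(v-\sigma(z))$ with $\operatorname{Im}\sigma>0$. It also shows that $G^{(v)}_{n0}/G^{(v)}_{00}$ and $G^{(v)}_{0n}/G^{(v)}_{00}$ do not depend on $v$.

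Since $G^2=\partial_zG$, the case $l=0$ of (6) can be integrated from $z=i\infty$:
$$m(z)=\frac1{2\pi w}\int_{-\pi w}^{\pi w}G^{(v)}_{00}\,dv=\frac1{2\pi w}\ln\frac{\sigma-\pi w}{\sigma+\pi w}.\tag{7}$$
So $2\pi w\rho$ is Krein's spectral shift function [11] of the pair $H^\pm$. It follows from (7) that
$$0<\operatorname{Im}m<\frac1{2w},\qquad G^{(0)}_{00}=\frac{\tanh(\pi w\,m)}{\pi w},\qquad \sqrt{h^+h^-}=\frac{\sin(2\pi w\operatorname{Im}m)}{2\pi w}.\tag{8}$$
The first inequality is the Lipschitz continuity of the integrated density of states, known from [7] for nearest-neighbor hopping.

For general $l$, the average of $(v-\sigma)^{-2}$ over $v$ equals $G^+_{00}G^-_{00}$. Thus (6) becomes
$$\mathbb E\,(G^2)_{l0}=\sum_jG^+_{l+j,0}\,G^-_{0j}.\tag{9}$$

### C. Number of states in a block of $N_k$ sites

Take absolute values in (5) with $l=0$, shift $\theta$ in every term, and use (2). The total variation of $\theta\mapsto G_{00}$ for the smoothed potential is then at most
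$$\frac w\eta\int|s'_\epsilon(\theta)|\operatorname{Im}G_{00}\,d\theta .$$
By (7), the upper limit of this expression as $\epsilon\to0$ is at most $4\pi w\operatorname{Im}m/\eta\le2\pi/\eta$.

We apply the Denjoy-Koksma inequality to $\operatorname{Im}G_{00}$ and then let $\epsilon\to0$. For every block $\Lambda$ of $N_k$ consecutive sites and every $z$, we obtain
$$\big|\mathcal N_\Lambda(z)-N_k\,\eta\operatorname{Im}m(z)\big|\le2\pi,\qquad\text{hence}\qquad \mathcal N_\Lambda(z)\le\frac{N_k\eta}{2w}+2\pi.\tag{10}$$
This holds for every $H_\theta$ and every $H^{(v)}$. It is a long-range version of the eigenvalue counting of [7].

### D. Dual consequences for the critical hoppings

For any bounded $W$, the dual family $\hat H_\phi$ is of the type just studied, with $t$ in place of $w$. So (8) gives $\operatorname{Im}m<1/(2t)$, which is Theorem 1(i).

Moreover, (4) and (9) show that $\partial_zG_{00}$ has the same Fourier coefficients in $\theta$ as the product
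$$\Big(\sum_n\hat G^+_{n0}e^{in\theta}\Big)\Big(\sum_j\hat G^-_{0j}e^{-ij\theta}\Big).$$
The Cauchy-Schwarz inequality, (2) and (8) then give
$$\eta\;\mathbb E\,|\partial_zG_{00}(z)|\le\sqrt{\hat h^+\hat h^-}\le\frac1{2\pi t}.\tag{11}$$

## IV. Rank-one structure for the critical hoppings $a=1$

In subsections A and C, the potential is an arbitrary bounded real sequence.

### A. Factorization of the Green function

Let $X$ be the position operator. On a finite interval, let $e$ be the vector with all entries equal to $1$. Then
$$[X,H]=it(ee^*-1),$$
which is the classical rank-one property of the Calogero-Moser Lax matrix [12]. It implies $G^2+(i/t)[X,G]=Gee^*G$.

The restrictions of $H$ to growing intervals converge strongly to $H$. So on the infinite lattice, all the $2\times2$ minors of
$$M_{nn'}(z)=(G^2)_{nn'}+\frac it\,(n-n')\,G_{nn'}\tag{12}$$
vanish.

Fix $E$ and $\eta$. For non-real $\zeta$ we introduce the rescaled quantities
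$$x_n=\frac{n\eta}t,\qquad \chi_n=\frac1{1+|x_n|},\qquad \mathcal G(\zeta)=\eta\,G(E+\eta\zeta),$$
$$F(\zeta)=\frac{G_{00}(E+\eta\zeta)}{h(E,\eta)},\qquad u(\zeta)=\frac{\mathcal G(\zeta)\delta_0}{\sqrt{\eta\,h(E,\eta)}} .$$
Primes denote derivatives in $\zeta$. We have $\operatorname{Im}F(i)=1$, $\|u(\pm i)\|=1$ and $u'=\mathcal Gu$. The resolvent identity gives
$$u(\zeta)=u(i)+(\zeta-i)\,\mathcal G(\zeta)u(i),\qquad \langle u(\zeta_1),u(\zeta_2)\rangle=\frac{F(\zeta_2)-F(\bar\zeta_1)}{\zeta_2-\bar\zeta_1}.\tag{13}$$
In particular $u$, $u'$ and $F'$ are locally bounded, uniformly in the potential and in $E,\eta$, and $|F'(i)|\le1$.

The weighted number of states around the origin is
$$Z=\eta\sum_n\chi_n^2\operatorname{Im}G_{nn}(E+i\eta)=\|\chi\,\mathcal G(i)\|_{HS}^2=\|\mathcal G(i)\chi\|_{HS}^2 ,$$
where $\|\cdot\|_{HS}$ is the Hilbert-Schmidt norm.

The operator
$$B(\zeta)=\eta^2\chi M\chi=\chi\mathcal G^2\chi+i\,(x\chi\,\mathcal G\chi-\chi\mathcal G\,x\chi)\tag{14}$$
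is bounded because $|x\chi|\le1$, and it has rank at most one. It satisfies $B(\zeta)^*=B(\bar\zeta)$ and $\|B(\zeta)\|\le C_\zeta\sqrt Z$, where $C_\zeta$ is locally bounded and $C_i=3$.

Its entry at the origin is $B_{00}=\eta hF'$, and its column at the origin is $B\delta_0=\sqrt{\eta h}\,A$, where
$$A(\zeta)=\chi\,\big(u'(\zeta)+ix\,u(\zeta)\big).$$
A matrix of rank at most one satisfies $B_{00}B=(B\delta_0)(B^*\delta_0)^*$. We thus obtain the factorization
$$F'(\zeta)\,B(\zeta)=A(\zeta)A(\bar\zeta)^*,\qquad \|A(\zeta)\|\,\|A(\bar\zeta)\|\le C_\zeta\sqrt Z\,|F'(\zeta)|.\tag{15}$$

### B. Absence of eigenvalues

As $\eta\to0$, the entries of $-\eta^2M(E+i\eta)$ converge to those of the eigenprojection at $E$. So all eigenvalues are simple.

Suppose that $H_\theta$ has an eigenvalue for a set of $\theta$ of positive measure. By covariance there is $p>0$ such that, with probability at least $2p$, some normalized eigenvector has $|\psi(0)|^2\ge p$.

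Given $\epsilon>0$, choose $r$ so that, with probability at least $p$, such an eigenvector also has norm at most $\epsilon$ outside $[-r,r]$. We then call $0$ a center of $\psi$, and we define other centers by translation.

By the ergodic theorem, for a typical $\theta$ and large $L$, at least $pL/2$ sites of $[0,L)$ are centers. An eigenvector has at most $1/p$ centers. So there are two eigenvectors $\psi_1,\psi_2$, with centers $n_1,n_2\in[0,L)$ and distinct energies, such that
$$|E_1-E_2|\le\eta:=C/L .$$
The constant $C$ does not depend on $\epsilon$.

Take $E=E_1$. The functions $\chi$ and $x\chi$ are bounded by $1$ and are $1$-Lipschitz in $x$. They therefore act on $\psi_j$ as multiplication by their values at $n_j$, up to an error $O(\epsilon+r\eta/t)$. From (14),
$$\langle\psi_j,B(i)\psi_{j'}\rangle=\delta_{jj'}\,\chi_{n_j}^2\Big(\frac{E_j-E}\eta-i\Big)^{-2}+O(\epsilon+r\eta/t).$$
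The leading diagonal terms have modulus at least $\frac12(1+C/t)^{-2}$. For small $\epsilon$ and then large $L$, this $2\times2$ matrix is invertible. This contradicts the rank of $B$ and proves Theorem 1(ii).

### C. A flat local density of states forces the maximal number of states

If $F$ is nearly constant, one of the two factors in (15) must be small. The particle then moves in one direction at speed $t$, and such a motion requires a density of states $1/(2\pi t)$. The following lemma makes this precise. Its last step is a counting argument in the spirit of Guarneri's transport bound [13], with the sharp constant.

Let $\Lambda_R^\pm=\{n:\ 0<\pm x_n\le R\}$.

**Lemma.** *Consider a sequence of bounded potentials and of points $E+i\eta$ along which $Z$ stays bounded and $F'\to0$ locally uniformly on $\mathbb C_+$. Let $\Pi$ be spectral projections of the corresponding operators such that $\|(1-\Pi)u(i)\|\to0$. Then there are a subsequence and a sign such that, for all $R>0$,*
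$$\liminf\ \|1_{\Lambda_R^\pm}\,\mathcal G(i)\,\Pi\|_{HS}^2\ \ge\ \frac R2-\frac14 .\tag{16}$$
*For $\Pi=1$, the squared norm equals $\mathcal N_{\Lambda_R^\pm}(E+i\eta)$.*

*Proof. Step 1: one factor vanishes.* The vector functions $A$ are holomorphic and uniformly locally bounded. Suppose that they do not tend to zero locally uniformly on $\mathbb C_+$. By Montel's theorem, along a subsequence and for suitable unit vectors $y$, the functions $\langle y,A(\zeta)\rangle$ converge to a holomorphic function that is not identically zero.

Away from the zeros of this function, (15) gives $A(\bar\zeta)\to0$. By equicontinuity, $A\to0$ locally uniformly on $\mathbb C_-$.

The reflection $n\to-n$ combined with complex conjugation preserves the hoppings and exchanges the two half-planes. We may therefore assume that $A\to0$ locally uniformly on $\mathbb C_+$. We prove (16) for the sign $-$.

*Step 2: the limiting wave.* From $|x||u|\le|u'|+(1+|x|)|A|$ we get
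$$\limsup\|1_{|x|>R}\,u(\zeta)\|\le\frac1R\limsup\|u'(\zeta)\| .$$
So no weight escapes to infinity. On $|x|\le R$, the derivative
$$\partial_\zeta\big(e^{ix\zeta}u\big)=e^{ix\zeta}(1+|x|)A$$
tends to zero in norm. Hence
$$\big\|1_{|x|\le R}\,\big(u(\zeta)-e^{-ix(\zeta-i)}u(i)\big)\big\|\to0 .\tag{17}$$

Along a subsequence, the probability measures $\sum_n|u(i)_n|^2\delta_{x_n}$ converge to a probability measure $\nu$. Since $F'\to0$ and $\operatorname{Im}F(i)=1$, equation (13) gives $\|u(iy)\|^2\to1/y$. With (17), this yields
$$\int e^{2x(y-1)}\,d\nu(x)=\frac1y\qquad\text{for all } y>0 .$$
By uniqueness of the Laplace transform, $d\nu=2e^{2x}1_{x<0}\,dx$.

Define $e_\zeta(x)=\sqrt2\,e^{-ix\zeta}$ in $L^2(-\infty,0)$. By (13) and (17),
$$\langle u(\zeta_1),u(\zeta_2)\rangle\to\langle e_{\zeta_1},e_{\zeta_2}\rangle,\qquad \langle u(\zeta_1),1_{\Lambda_R^-}u(\zeta_2)\rangle\to\langle e_{\zeta_1},1_{(-R,0)}e_{\zeta_2}\rangle .\tag{18}$$

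*Step 3: counting.* The resolvent identity gives $\mathcal G(i)u(\zeta)=(u(\zeta)-u(i))/(\zeta-i)$. The Volterra operator
$$(Vf)(x)=i\int_x^0e^{x-y}f(y)\,dy$$
satisfies the same relation, namely $Ve_\zeta=(e_\zeta-e_i)/(\zeta-i)$.

The functions $e_\zeta$ with $\zeta\in\mathbb C_+\setminus\{i\}$ span a dense subspace. Choose an orthonormal basis $f_1,f_2,\dots$ in their span, and let $y_1,y_2,\dots$ be the same finite linear combinations of the vectors $u(\zeta)$.

By (13) and (18), any finite number of the $y_j$ are asymptotically orthonormal, and
$$\|(1-\Pi)y_j\|\to0,\qquad \|1_{\Lambda_R^-}\mathcal G(i)y_j\|\to\|1_{(-R,0)}Vf_j\| .$$
By Bessel's inequality, the left side of (16) is therefore at least
$$\sum_j\|1_{(-R,0)}Vf_j\|^2=\int_{-R}^0dx\int_x^0dy\;e^{2(x-y)}=\frac R2-\frac{1-e^{-2R}}4 .\qquad\square$$

### D. Quantization of the absolutely continuous density of states

Let $\rho_\theta(E)$ be the density of the absolutely continuous part of $\mu_0$, and set $\rho_{ac}=\mathbb E\rho_\theta\le\rho$. Let $\Pi$ project on the absolutely continuous subspace, and put $h^{ac}=\operatorname{Im}(G\Pi)_{00}$.

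By the theorems of Fatou and Fubini, almost every $E$ has the following two properties as $\eta\to0$:

- for almost every $\theta$, $G_{00}$ has a finite nontangential limit at $E$, and both $h$ and $h^{ac}$ tend to $\pi\rho_\theta(E)$;
- $\mathbb E\,h^{ac}\to\pi\rho_{ac}(E)$.

Fix such an $E$. By Scheffé's lemma, $h^{ac}\to\pi\rho_\theta(E)$ in $L^1(d\theta)$. The mean ergodic theorem then gives, in $L^1(d\theta)$,
$$\|1_{\Lambda_R^\pm}\mathcal G(i)\Pi\|_{HS}^2=\eta\sum_{n\in\Lambda_R^\pm}h^{ac}_{\theta+gn}\ \longrightarrow\ \pi tR\,\rho_{ac}(E).$$
Choose a sequence $\eta\to0$ along which this holds almost surely, for both signs and all integers $R$. The mean $\mathbb EZ=\eta\operatorname{Im}m\sum_n\chi_n^2$ is bounded. By Fatou's lemma, almost every $\theta$ has a subsequence along which $Z$ is bounded.

If $\rho_{ac}(E)>0$, we can choose such a $\theta$ with $\rho_\theta(E)>0$. The nontangential limit gives $F'\to0$, and
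$$\|(1-\Pi)u(i)\|^2=1-h^{ac}/h\to0 .$$
The Lemma yields $\pi tR\rho_{ac}(E)\ge R/2-1/4$ for all integers $R$. Hence $\rho_{ac}(E)\ge1/(2\pi t)$.

By Theorem 1(i), we conclude that $\rho_{ac}=\rho=1/(2\pi t)$ almost everywhere on $S_{ac}=\{\rho_{ac}>0\}$. The average of the singular part of $\mu_0$ is $(\rho-\rho_{ac})\,dE$, which vanishes on $S_{ac}$. The average of the absolutely continuous part vanishes outside $S_{ac}$.

Covariance extends these statements to all sites. With subsection B, this proves Theorem 1(iii).

## V. The point $a=b=1$ in the regime $t\le w$

From now on $W=ws$ and the hoppings are those of (1). The results of Sections III and IV then hold together.

If $\eta=Rt/N_k$, each of $\Lambda_R^\pm$ is a block of $N_k$ sites. Summing (10) over blocks shows that, for $t\le w$,
$$Z\le(R+4\pi)\sum_{j\ge0}(1+jR)^{-2}.\tag{19}$$

### A. Flat density of states

Let $E$ be a point where $m$ has a finite nontangential limit, and suppose that $\xi=2w\operatorname{Im}m(E+i0)$ lies in $(0,1)$. By (8), the function $G_{00}$ at $\theta=0$ has a finite nontangential limit at $E$, with positive imaginary part. So $F'\to0$ along $\eta=Rt/N_k$.

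The Lemma applies by (19), and together with (10) it gives
$$\frac R2-\frac14\le\frac{t}{w}\,\frac{\xi R}2+2\pi .$$
This is false for large $R$, because $t\le w$ and $\xi<1$. Hence $2\pi w\rho\in\{0,1\}$ almost everywhere.

Since $m$ is symmetric in $t$ and $w$, and $\int\rho=1$, Theorem 2(i) follows for all $t$ and $w$. By (8), the boundary values of $G_{00}$ at $\theta=0$ are real almost everywhere. This proves Theorem 2(iv) for $t\le w$.

An identity of the same kind, equating the measure of the spectrum with the jump of the potential, was obtained in [14] in the perturbative localized regime.

### B. Singular spectrum and upper bound on the dimension

Let $t<w$, and fix
$$R=\frac{32\,w^2}{t(w-t)},\qquad \eta_k=\frac{Rt}{N_k}.$$
In this subsection and the next, $H$ is any of the operators $H_\theta$ or $H^{(v)}$, or a translate of one of them.

At $\eta=\eta_k$, the bound (10) gives $\mathcal N_{\Lambda_R^\pm}\le R/2-16+2\pi$, which is incompatible with (16). Let $D$ be the disc $|\zeta-i|\le1/4$. There is therefore $c>0$, depending only on $t/w$, such that for all $H$, $E$, $k$ and all sites $n$,
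$$\frac1{|D|}\int_D|\mathcal G'_{nn}(\zeta)|\,d^2\zeta\ \ge\ c\,\operatorname{Im}\mathcal G_{nn}(i).\tag{20}$$
Indeed, otherwise we could translate $n$ to $0$ and find a sequence with $\int_D|F'|\to0$. By Montel's theorem, $F'\to0$ locally uniformly, and the Lemma would apply.

Let $P_y$ be the Poisson kernel, so that $h(\cdot,\eta+y)=P_y*h(\cdot,\eta)$. We claim that there is $c_1>0$ such that, for all $E$ and $k$,
$$\Big(P_{\eta_k/2}*\sqrt{h(\cdot,\eta_k/2)}\Big)(E)\le(1-c_1)\sqrt{h(E,\eta_k)} .\tag{21}$$
To see this, set $f(y)=\operatorname{Im}F(y+i/2)$, so that $\int P_{1/2}f=1$. If (21) failed, we would have $\int P_{1/2}\sqrt f\to1$ along a sequence. Then $\int P_{1/2}(\sqrt f-1)^2\to0$, hence $\int P_{1/2}|f-1|\to0$. By the Poisson formula, $\operatorname{Im}F\to1$ locally uniformly on $\operatorname{Im}\zeta>1/2$. This contradicts (20).

For $\eta\le Rt$, define
$$J(\eta)=\int P_{Rt+1-\eta}(E)\sqrt{h(E,\eta)}\,dE .$$
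By Jensen's inequality, $J$ is nondecreasing. By (21) and $\eta_{k+2}\le\eta_k/2$, it satisfies $J(\eta_{k+2})\le(1-c_1)J(\eta_k)$.

Thus $\int_I\sqrt h\,dE\to0$. By Fatou's lemma, $\mu_0$ has no absolutely continuous part, and the same holds at every site. With Theorem 1(ii), this proves the first assertion of Theorem 2(ii).

Under (L), the decay is a power law. For some $\delta>0$,
$$\int_I\sqrt{h(E,\eta)}\,dE\le C\eta^{\delta}.\tag{22}$$
Let $\Delta$ run over the dyadic intervals of length $\eta=2^{-j}$. On $\Delta$ we have $h\ge\mu_0(\Delta)/(2\eta)$. So (22) gives
$$\sum_\Delta\sqrt{\mu_0(\Delta)}\le C\eta^{\delta-1/2}.$$
The intervals with $\mu_0(\Delta)\le\eta^{1-\delta}$ therefore have total mass at most $C\eta^{\delta/2}$. The Borel-Cantelli lemma yields the upper bound $1-\delta$ in Theorem 2(ii).

### C. Lower bound on the dimension

Write $d=E'-E$. Let $\langle\cdot\rangle$ be the average over the probability measure $\eta\,d\mu_0(E')/[h\,(d^2+\eta^2)]$, and set
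$$\beta^2=\|\mathcal G(\pm i)u(\pm i)\|^2=\Big\langle\frac{\eta^2}{d^2+\eta^2}\Big\rangle\in(0,1].$$
The value $\beta=1$ corresponds to a single atom at $E$. Direct computation gives
$$\frac{\partial\ln(h/\eta)}{\partial\ln\eta}=-2\beta^2,\qquad \frac{\frac\eta2\,h(E,\eta/2)}{\eta\,h(E,\eta)}=\Big\langle\frac{d^2+\eta^2}{4d^2+\eta^2}\Big\rangle\le1-\frac34(1-\beta^2).\tag{23}$$

We claim that there is $c_2>0$ such that $1-\beta^2\ge c_2$ whenever $\eta=\eta_k$ and $\operatorname{Im}m(E+i\eta)\ge1/(4w)$.

Suppose instead that $\beta\to1$ along a sequence. The spectral measure of the unit vector $\psi=-iu(i)$ for the operator $(H-E)/\eta$ then concentrates at $0$. By (13), locally uniformly in non-real $\zeta$,
$$u(\zeta)=-\frac\psi\zeta+o(1),\qquad F'(\zeta)=\frac1{\zeta^2}+o(1),\qquad A(\zeta)=\chi\Big(\frac1{\zeta^2}-\frac{ix}\zeta\Big)\psi+o(1).$$
Let $\Lambda$ consist of a fixed number $\ell>2/c$ of consecutive blocks of $N_k$ sites next to the origin. The diagonal entries of $B$ are $\chi_n^2\,\mathcal G'_{nn}$. So the diagonal of (15) gives
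$$\sum_{n\in\Lambda}\Big|\mathcal G'_{nn}(\zeta)-(\zeta^{-2}+x_n^2)\,|\psi_n|^2\Big|\to0 .$$
Subtract the same relation at $\zeta=iy$, which removes the term $x_n^2$. Uniformly for $\zeta\in D$,
$$\sum_{n\in\Lambda}|\mathcal G'_{nn}(\zeta)|\le|\zeta|^{-2}+y^{-2}+\sum_{n\in\Lambda}|\mathcal G'_{nn}(iy)|+o(1).$$
By (2) and (10), the last sum is at most
$$y^{-2}\,\mathcal N_\Lambda(E+iy\eta)\le\ell\,y^{-2}\,(yR/2+2\pi).$$
Since $|\zeta|^{-2}\le16/9$ on $D$, we can fix $y$ so large that the right side is eventually smaller than $2$.

On the other hand, (10) shows that each block satisfies $\mathcal N\ge Rt/(4w)-2\pi>1$. By (20), the average of the left side over $D$ is at least $c\ell>2$. This contradiction proves the claim.

Now let $E$ satisfy $\operatorname{Im}m(E+i0)=1/(2w)$. The function $\eta h$ is nondecreasing in $\eta$. By (23) and the claim, it loses a fixed factor between $\eta_k$ and $\eta_{k+2}$ for all large $k$. Under (L), after decreasing $\delta$ if necessary,
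$$\mu_0([E-\eta,E+\eta])\le2\eta\,h(E,\eta)\le C_E\,\eta^\delta .$$
By subsection A, these energies carry the density of states. They therefore carry $\mu_0$ for almost every $\theta$. This completes the proof of Theorem 2(ii).

### D. Inverse Participation Ratios $Y_q$ for small $t/w$

We first show that, for any bounded potential,
$$\beta^2\le16\sqrt Z .\tag{24}$$
We may assume $Z\le1$. By (15) at $\zeta=i$, there is a sign such that $\|A(\pm i)\|\le\sqrt3\,Z^{1/4}$. For $u=u(\pm i)$ and $\mathcal G=\mathcal G(\pm i)$, we have
$$\|x\chi u\|\le\|A(\pm i)\|+\|\chi\mathcal Gu\|\le\sqrt3\,Z^{1/4}+Z^{1/2}.$$
Since $1-\chi=|x|\chi$, it follows that
$$\beta\le\|\mathcal G\chi u\|+\|x\chi u\|\le\sqrt3\,Z^{1/4}+2Z^{1/2}\le4Z^{1/4},$$
which is (24).

Now assume (BT) and $\lambda=w/t\ge3$. In the next three displays, the constants $C$ depend only on $\kappa$. Fix $\eta_0\le\min(w,|I|)$, and put $\eta_1=\eta_0/\lambda$ and $L=w/\eta_0=t/\eta_1$. Consider the measure
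$$\omega=\sum_n(1+|n|/L)^{-2}\mu_n .$$
Choose $k$ with $L/\kappa<N_k\le L$, and sum (10) over blocks of $N_k$ sites. For all $E$, this gives
$$\int\frac{\eta_0^2\,d\omega(E')}{d^2+\eta_0^2}\le C .\tag{25}$$

For $\eta_1\le\eta\le\eta_0$ we have $\chi_n\le(1+|n|/L)^{-1}$. Hence $Z(E+i\eta)\le(\eta/\eta_0)\,\Phi(E)$, where
$$\Phi(E)=\sup_{0<\eta\le\eta_0}\int\frac{\eta_0\,\eta\;d\omega(E')}{d^2+\eta^2}.$$
Let $\Delta$ be an interval of length $\eta_0$. By (25), the part of $\omega$ at distance more than $\eta_0$ from $\Delta$ contributes at most $C$ to $\Phi$ on $\Delta$, and the remaining part has mass at most $C$. The weak maximal inequality then gives $|\{E\in\Delta:\Phi(E)>y\}|\le C\eta_0/y$. Consequently
$$\int_\Delta\min(\lambda,1+\Phi)\,dE\le C\eta_0\ln\lambda .$$

By (24), $\beta^2\le\min\big(1,16\sqrt{\Phi\eta/\eta_0}\big)$. Integrating the first relation in (23) gives
$$\sqrt{\frac{h(E,\eta_1)/\eta_1}{h(E,\eta_0)/\eta_0}}=\exp\int_{\eta_1}^{\eta_0}\beta^2\,\frac{d\eta}\eta\ \le\ e^2\min\big(\lambda,\,1+256\,\Phi(E)\big).$$
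By Harnack's inequality, $h(\cdot,\eta_0)$ varies by a bounded factor on $\Delta$. We cover $I$ by such intervals, contained in $I$ and with overlap at most two. Since $Y_{1/2}=\int_I\sqrt{h/\eta}\,dE$, we obtain
$$Y_{1/2}(\eta_0/\lambda)\le C_\kappa\ln\lambda\;Y_{1/2}(\eta_0).$$
Iteration and the monotonicity of $h/\eta$ give $Y_{1/2}(\eta)\le C\eta^{-\varepsilon}$, with $\varepsilon$ as in Theorem 2(v).

The other values of $q$ follow from Hölder's inequality and three elementary facts: $h\ge c\eta$ on $I$ for small $\eta$, $\eta h\le1$, and $Y_1\to\pi$. Explicitly,
$$\begin{aligned}
&0<q\le\tfrac12: &&c\,\eta^{2q-1}\le Y_q\le C\,\eta^{2q-1}\,Y_{1/2}^{2q},\\
&\tfrac12\le q\le1: &&Y_1\le Y_q\le Y_{1/2},\\
&q\ge1: &&Y_1^{2q-1}\,Y_{1/2}^{-2(q-1)}\le Y_q\le Y_1 .
\end{aligned}$$
This proves Theorem 2(v).

## VI. The point $a=b=1$ in the regime $t>w$

### A. The phase $\theta=0$

Write $\pi w\,m=y_1+iy_2$. By Theorem 1(i), we have $0<y_2<\pi w/(2t)<\pi/2$. The second formula of (8) gives
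$$h(E,\eta)=\frac1{\pi w}\,\frac{\sin2y_2}{\cosh2y_1+\cos2y_2}\le\frac{\tan y_2}{\pi w}\le\frac1{\pi w}\tan\frac{\pi w}{2t}.$$
So $\mu_0$ is absolutely continuous, with the bounded density stated in Theorem 2(iv).

### B. Almost every phase

The dual operators $\hat H^\pm$ are complex conjugates of operators of Section V, with hopping amplitude $w$ smaller than the potential amplitude $t$. Under (L), both $\hat h^+$ and $\hat h^-$ therefore satisfy (22).

The two inequalities in (11) and the Cauchy-Schwarz inequality give
$$\eta\int_I\mathbb E\,|\partial_zG_{00}|\,dE\le\frac1{\sqrt{2\pi t}}\int_I(\hat h^+\hat h^-)^{1/4}\,dE\le C\eta^\delta .$$
Hence, for almost every $\theta$,
$$\int_0^1d\eta\int_IdE\;|\partial_zG_{00}(E+i\eta)|<\infty .$$
For these phases, $G_{00}(\cdot+i\eta)$ converges in $L^1(I)$ as $\eta\to0$. So $\mu_0$ is absolutely continuous. Covariance extends this to all sites and proves Theorem 2(iii).

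### C. Discussion

At $a=b=1$, the two perturbative predictions of [3] compare with the exact results as follows.

(i) The Strong Multifractality spectrum is the correct limit as $t/w\to0$, by Theorem 2(v). It is not exact at any $t>0$. By the covering argument of Section V.B, it would force the local dimension to vanish, which Theorem 2(ii) excludes.

(ii) Weak Multifractality would give a dimension $1-O(w^2)$, strictly smaller than one. Instead, the spectral measures are absolutely continuous in the whole range $w<t$.

The discrepancy in (ii) can be traced in the perturbative expression of [3]. It contains two sums, one of which is discarded as less singular. For $a=1$ the dispersion is linear, so at small momentum transfer the two energy denominators of that sum are opposite. Its singular terms then cancel those of the other sum.

## VII. Conclusion

The rank-one structure of the hoppings $it/l$ excludes localization in every bounded quasiperiodic potential, for almost every phase. It also ties absolutely continuous spectrum to the saturated density of states $1/(2\pi t)$. A sawtooth potential of amplitude $w$ bounds the density of states by $1/(2\pi w)$. The competition between these two numbers produces a transition of the whole spectrum at $t=w$, from a fractal phase to an absolutely continuous phase, with no mobility edge.

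Three questions remain open. At $t=w$ and for a typical phase, we have shown that the spectrum is continuous but have not determined its type. The exact dimensions for $0<t<w$ are not computed. Finally, our statements concern spectral measures on the infinite lattice, and their transfer to individual eigenvectors of finite rings has not been addressed.

## Appendix A: Classical results used in the text

**Denjoy-Koksma inequality** [15]. If $\varphi$ is a real function of bounded variation on the circle, then for all $\theta$ and $k$,
$$\Big|\sum_{n=0}^{N_k-1}\varphi(\theta+gn)-N_k\,\mathbb E\varphi\Big|\le\operatorname{Var}\varphi .$$

**Khinchin-Lévy theorem** [16]. For almost every frequency, $k^{-1}\ln N_k$ converges to a finite limit.

**Fatou's theorem** [17]. The Stieltjes transform of a finite positive measure has a finite nontangential limit at Lebesgue-almost every $E$. The imaginary part of this limit is $\pi$ times the density of the absolutely continuous part of the measure.

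**Weak maximal inequality** [17]. For a finite positive measure $\omega$ on $\mathbb R$ and $y>0$, the set where $\sup_{\eta>0}P_\eta*\omega>y$ has Lebesgue measure at most $C\,\omega(\mathbb R)/y$, with an absolute constant $C$.
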